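\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dist}{\bm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ric}{\mathrm{Ric}}

\title{Brownian bridges, Ricci curvature and sharp moment bounds for the parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that Dalang's condition gives well-posedness of the parabolic Anderson model with measure-valued initial data on every space with a bounded symmetric heat kernel. On a compact manifold we determine every real moment of the solution up to constants, uniformly in time, space and initial measure, and prove that the moment Lyapunov function is strictly convex. For noncollapsed complete manifolds with Ricci curvature bounded below, we find the exact range of noise regularity in which the moments are always controlled by the homogeneous solution. It is $\alpha>(d-1)/2$, rather than Dalang's range $\alpha>(d-2)/2$.
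\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a $d$-dimensional Riemannian manifold with volume measure $m$ and heat kernel $P_t(x,y)$. We study the parabolic Anderson model (PAM)
\begin{equation}\label{eq:pam}
\partial_tu=\tfrac12\Delta u+\beta u\,\dot W,\qquad u(0,\cdot)=\mu .
\end{equation}
Here $\beta>0$, $\mu$ is a measure, and $\dot W$ is a centered Gaussian noise that is white in time and has spatial covariance function $f$. A solution is a random field satisfying, in the sense of It\^o and Walsh \cite{Wal86,Dal99},
\begin{equation}\label{eq:mild}
u(t,x)=J_\mu(t,x)+\beta\int_0^t\!\int_MP_{t-s}(x,z)u(s,z)\,W(ds,dz),\qquad J_\mu(t,x):=\int_MP_t(x,y)\mu(dy).
\end{equation}
For bounded initial data the natural hypothesis is Dalang's condition,
\begin{equation}\label{D}
\int_0^1k(s)\,ds<\infty,\qquad k(s):=\sup_{x\in M}\iint_{M^2}P_s(x,z)P_s(x,z')f(z,z')\,m(dz)m(dz').\tag{D}
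\end{equation}
The model covariances, for $\alpha>0$ and $\rho\ge0$, are
\[
\bm G_{\alpha,\rho}=\frac{\rho}{m(M)}+\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}\Big(P_s-\frac1{m(M)}\Big)ds,
\qquad f_\alpha=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}e^{-s}P_s\,ds,
\]
the first being defined on compact manifolds only. For $\alpha<d/2$, both behave like $\dist(x,y)^{2\alpha-d}$ near the diagonal, and \eqref{D} reads $\alpha>(d-2)/2$.

\medskip
Measure-valued initial data were treated on Euclidean space in \cite{CD15,CK19}, on the torus in \cite{COV25}, and on compact manifolds of nonpositive curvature in \cite{CO25}. The closest work to ours is that of Chen, Neel and Ouyang \cite{CNO26}. For any compact manifold, $f=\bm G_{\alpha,\rho}$, $\alpha>(d-2)/2$ and finite $\mu$, their main theorem asserts well-posedness, $L^p$-continuity, and the bound
\begin{equation}\label{eq:CNO}
\E[|u(t,x)|^p]^{1/p}\le CJ_\mu(t,x)e^{\theta t},\qquad p\ge2,
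\end{equation}
for some $\theta$. They also obtain exponential growth of these moments when $\rho>0$. Their kernel estimates are expressed through a Gaussian of enlarged variance plus a constant, rather than through $P_t$ itself, and we do not use them.

More is known for function-valued data. Baudoin, Chen, Chen and Kj{\ae}rsgaard \cite{BCCK26} prove the existence of Lyapunov exponents of all orders $p\geq1$, and full intermittency, for bounded data on unbounded spaces with sub-Gaussian heat kernel estimates. Comparison principles on metric measure spaces are proved in \cite{FSY26}, and bounded data on hyperbolic space are studied in \cite{GO25}.

\medskip
Three questions remain. First, can measure-valued data require more than Dalang's condition in some geometry? Sub-Riemannian manifolds and fractals are proposed as candidates in \cite{CNO26}. Second, on which manifolds does \eqref{eq:CNO} hold? Third, is there a matching lower bound with the same $\theta$?

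Our first result answers the first question in the negative. It holds under Assumption (H) of Section \ref{sec:prelim}, which asks only for a conservative diffusion with a continuous, positive, symmetric and bounded transition density. This covers compact Riemannian and sub-Riemannian manifolds, Carnot groups, and Sierpi\'nski gaskets and carpets. Throughout, $f$ is any nonnegative definite function that is bounded below. We call a signed measure $\mu$ \emph{admissible} if for each $(t,x)$ there is $\eta\in(0,1)$ with $\int P_t(x,y)^{1-\eta}|\mu|(dy)<\infty$. Every finite measure is admissible.

\begin{theorem}\label{thm:wp}
Assume {\rm(H)} and \eqref{D}. For every admissible $\mu$, equation \eqref{eq:pam} has a unique solution. For $p\ge2$ and $\eta\in(0,1)$ there are $C,\theta$, independent of $\mu,t,x$, such that
\begin{equation}\label{eq:wp}
\|u(t,x)\|_p\le Ce^{\theta t}\,\|P_{t/2}\|_\infty^{\eta}\int_MP_t(x,y)^{1-\eta}|\mu|(dy).
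\end{equation}
If $\mu$ is finite, $u$ is $L^p(\Omega)$-continuous on $(0,\infty)\times M$ for all $p\geq2$. If $\mu\ge0$ is nonzero, then $u(t,x)>0$ almost surely, and $u(t,x)$ has negative moments of all orders.
\end{theorem}

Geometry does enter when one tries to take $\eta=0$. We say that $M$ satisfies (R) if it is a complete connected Riemannian manifold with $\Ric\ge-K$ for some $K\ge0$ and $\inf_xm(B(x,1))>0$. Under (R), admissibility just means that $J_{|\mu|}$ is everywhere finite.

\begin{theorem}\label{thm:geom}
Let $M$ satisfy {\rm(R)}. Suppose that one of the following holds.
\begin{itemize}
\item[\rm(a)] $M$ is compact or has $\Ric\ge0$, and $f$ satisfies \eqref{D}.
\item[\rm(b)] $|f(x,y)|\le\Phi(\dist(x,y))$ for a nonincreasing $\Phi$ with $\int_0^1\Phi(r)dr<\infty$.
\end{itemize}
Then for every real $p\neq0$ there are $C,\theta$ such that, for all nonzero admissible $\mu\ge0$, all $t>0$ and all $x\in M$,
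\begin{equation}\label{eq:two}
C^{-1}e^{-\theta t}J_\mu(t,x)\le\|u(t,x)\|_p\le Ce^{\theta t}J_\mu(t,x).
\end{equation}
The integral condition in {\rm(b)} is optimal. Let $M=\mathbb H^d$ with $d\ge2$, let $f$ satisfy \eqref{D}, and suppose $f(x,y)\ge\Phi(\dist(x,y))$ for a nonincreasing $\Phi\ge0$. For each $t>0$ there is $c>0$ such that, for $\mu=\delta_y$ and all large $r=\dist(x,y)$,
\begin{equation}\label{eq:hyp}
\frac{\|u(t,x)\|_2}{J_\mu(t,x)}\ge\exp\Big(c\beta^2\int_{2/\sqrt r}^1\Phi(v)\,dv\Big).
\end{equation}
In particular \eqref{eq:two} fails for $p\geq2$ if $\int_0^1\Phi=\infty$.
\end{theorem}

Thus for $f=f_\alpha$ and $d\geq2$, the equation is well posed on every manifold satisfying (R) when $\alpha>(d-2)/2$, whereas
\[
\eqref{eq:CNO}\ \text{holds on all of these manifolds if and only if}\ \alpha>\frac{d-1}{2}.
\]
The reason is that negative curvature squeezes a long Brownian bridge into a thin tube around a geodesic (compare \cite{AS05}). Two such bridges then see only the restriction of $f$ to a line. Part (b) says that a Ricci lower bound allows nothing worse.

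\medskip
On compact manifolds the two exponential rates in \eqref{eq:two} can be made equal.

\begin{theorem}\label{thm:exact}
Let $M$ be a compact connected Riemannian manifold and let $f$ satisfy \eqref{D}. There is a function $\gamma:\R\to\R$ with the following property. For every $p\in\R$ there is $C$ such that, for all nonzero finite $\mu\ge0$, all $t>0$ and all $x\in M$,
\begin{equation}\label{eq:exact}
C^{-1}J_\mu(t,x)^pe^{\gamma(p)t}\le\E[u(t,x)^p]\le C\,J_\mu(t,x)^pe^{\gamma(p)t}.
\end{equation}
Unless $f=0$ almost everywhere, $\gamma$ is strictly convex on $\R$. Since $\gamma(0)=\gamma(1)=0$, it follows that $\gamma(p)/p$ is strictly increasing and that $\gamma(p)>0$ for $p\notin[0,1]$.
\end{theorem}

Theorems \ref{thm:wp} and \ref{thm:exact} contain Theorems 1.1 and 1.2 of \cite{CNO26}. They remove the special form of the noise and the hypothesis $\rho>0$. They also replace \eqref{eq:CNO} by an estimate that is sharp up to a constant factor, for every real $p$.

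\medskip
All three results rest on the functional
\begin{equation}\label{eq:A}
A_t=\int_0^tf(B_s,B'_s)\,ds
\end{equation}
of two independent Brownian bridges. Its role is familiar from \cite{COV25,CO25,CNO26}, and from the theory of Schr\"odinger heat kernels \cite{BDS19}. We do not analyze geodesics or the cut locus. The main ingredients are the following.
\begin{itemize}
\item[(1)] Exponential moments of $A_t$ control all positive and negative moments of the fundamental solution, through the hypercontractive inequalities of Nelson \cite{Nel73} and Borell \cite{Bor82}. Negative moments in one space dimension were obtained by other methods in \cite{MN08,MF14}.
\item[(2)] In case (a), a Li--Yau inequality shows that the law of a bridge at a fixed time is dominated by a mixture of heat kernels (Lemma \ref{lem:dom}).
\item[(3)] Under (R), two bridges of duration $t\leq1$ with a common endpoint spend an expected time $O(\epsilon\sqrt t)$ within distance $\epsilon$ of each other, however far they travel (Proposition \ref{prop:coll}). The proof uses the logarithm of the heat kernel as a one-dimensional coordinate.
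\end{itemize}

We do not treat space-time white noise, whose covariance is not a function. We also do not determine the exact growth of the ratio in \eqref{eq:hyp} when $(d-2)/2<\alpha\le(d-1)/2$.

Section \ref{sec:prelim} fixes the setting. Theorems \ref{thm:wp}, \ref{thm:geom} and \ref{thm:exact} are proved in Sections \ref{sec:wp}, \ref{sec:geom} and \ref{sec:exact} respectively.

\subsection{Notations}
\begin{itemize}
\item $\dist$ is the distance, $B(x,r)$ is a ball, and $dz$ abbreviates $m(dz)$.
\item $\P,\E$ refer to the noise, and $\bP,\bE$ to diffusions and bridges.
\item $\|X\|_p=\E[|X|^p]^{1/p}$ for real $p\ne0$. This is nondecreasing in $p$. For $X_w\geq0$ and $q\geq1$ we use Minkowski's inequality and its reverse form,
\[
\Big\|\int X_w\,\nu(dw)\Big\|_q\le\int\|X_w\|_q\,\nu(dw),\qquad
\Big\|\int X_w\,\nu(dw)\Big\|_{-q}\ge\int\|X_w\|_{-q}\,\nu(dw).
\]
\item The positive constants $c,C$ may change from line to line. Unless stated otherwise, they do not depend on points, times or initial measures. We write $a\asymp b$ for $cb\le a\le Cb$.
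\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Heat Kernels and Bridges}

\textbf{Assumption (H).} $M$ is a locally compact separable metric space with a Radon measure $m$, and $P_t(x,y)$ is the transition density of a conservative diffusion on $M$. It is jointly continuous, strictly positive and symmetric, and $\|P_t\|_\infty:=\sup_{x,y}P_t(x,y)<\infty$ for each $t>0$.

\medskip
In this generality \eqref{eq:pam} simply means \eqref{eq:mild}. Note that $\|P_t\|_\infty$ is nonincreasing in $t$.

The \emph{bridge} from $x$ to $y$ of duration $t$ is the process whose law on $[0,s]$, for $s<t$, has density $P_{t-s}(B_s,y)/P_t(x,y)$ with respect to the diffusion started at $x$. Its position at time $s$ has density
\[
q_s(z)=\frac{P_s(x,z)P_{t-s}(z,y)}{P_t(x,y)}.
\]
Its time reversal is the bridge from $y$ to $x$. Given its past up to time $s$, it continues as the bridge from $B_s$ to $y$ of duration $t-s$.

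The following facts are classical. They come from the Bishop--Gromov theorem and \cite{LY86}, and, for the lower bound in \eqref{eq:gauss}, from \cite{CY81,DM88}.

\begin{proposition}
Let $M$ satisfy {\rm(R)}. Then {\rm(H)} holds, and $m(B(x,r))\le Cr^de^{Cr}$ for all $x$ and $r$. For each $T$ there are $c_T,C_T$ such that
\begin{equation}\label{eq:gauss}
c_Tt^{-d/2}e^{-\dist(x,y)^2/t}\le P_t(x,y)\le C_Tt^{-d/2}e^{-\dist(x,y)^2/3t},\qquad 0<t\le T.
\end{equation}
For all $\lambda>1$ and $t>0$, with the gradient taken in either variable,
\begin{equation}\label{eq:LY}
|\nabla\log P_t|^2-2\lambda\,\partial_t\log P_t\le\frac{d\lambda^2}{t}+\frac{d\lambda^2K}{\lambda-1}.
\end{equation}
\end{proposition}

By \eqref{eq:gauss}, admissibility of $\mu$ and finiteness of $J_{|\mu|}$ are both equivalent to $\int e^{-a\dist(x,y)^2}|\mu|(dy)<\infty$ for all $a>0$. The properties of $\bm G_{\alpha,\rho}$ and $f_\alpha$ quoted in the introduction also follow by integrating \eqref{eq:gauss} in time. For $\alpha\geq d/2$ these kernels have at most a logarithmic singularity.

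\subsection{Colored Noise and Mild Solutions}

A \emph{covariance} is a symmetric, locally integrable Borel function $f:M^2\to[-c_f,\infty]$, for some $c_f\geq0$, that is nonnegative definite on bounded Borel functions of compact support. Let $\cH$ be the Hilbert space obtained from such functions on $\R_+\times M$ with the inner product
\[
\langle\varphi,\psi\rangle=\int_0^\infty\!\!\iint\varphi(s,z)f(z,z')\psi(s,z')\,dz\,dz'\,ds .
\]
The noise $W$ is the isonormal Gaussian process on $\cH$, with completed filtration $(\mathcal F_t)$. We write $I_n$ for the multiple Wiener integral and $\Pi_n$ for the projection onto the $n$th chaos. A function for which the integral defining its norm converges absolutely is an element of $\cH$, and dominated convergence gives convergence in $\cH$. The same is true in $\cH^{\otimes n}$.

Set $\bar f=f+2c_f$ and $\bar k=k+2c_f$. Then $\bar f$ is a covariance and $\bar f\geq|f|$. By the Cauchy--Schwarz inequality for $\bar f$,
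\begin{equation}\label{eq:CS}
\iint P_s(x,z)P_s(x',z')\bar f(z,z')\,dz\,dz'\le\bar k(s)\qquad\text{for all }x,x'.
\end{equation}
Together with the semigroup property, this shows that $\bar k$ is nonincreasing. We write $\bar A_t$ for \eqref{eq:A} with $\bar f$ in place of $f$.

\begin{definition}
A solution of \eqref{eq:pam} is an adapted, jointly measurable field $u$ such that, for every $t>0$ and $x\in M$,
\begin{equation}\label{eq:int}
\E\int_0^t\!\!\iint P_{t-s}(x,z)P_{t-s}(x,z')\,|u(s,z)u(s,z')f(z,z')|\,dz\,dz'\,ds<\infty
\end{equation}
and \eqref{eq:mild} holds almost surely.
\end{definition}

\section{Proof of Theorem \ref{thm:wp}}\label{sec:wp}

In this section we assume (H) and \eqref{D}.

\subsection{Exponential Moments for Two Bridges}

We use Khas'minskii's lemma in the following form. If a nonnegative additive functional of a Markov process has expectation at most $a$ from every starting time and state, then its $n$th moment is at most $n!\,a^n$. The next argument is modeled on the heat kernel bounds for Schr\"odinger semigroups in \cite{Sim82}.

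\begin{lemma}\label{lem:exp}
Let $B,B'$ be independent bridges of duration $t$, from $x$ to $y$ and from $x'$ to $y'$. For $\lambda>0$ and $\eta\in(0,1]$ there is $\theta$, independent of $t$ and of the endpoints, such that
\[
\bE e^{\lambda\bar A_t}\le2e^{\theta t}\Lambda^\eta,\qquad\Lambda:=\frac{\|P_{t/2}\|_\infty^2}{P_t(x,y)P_t(x',y')}.
\]
\end{lemma}

\begin{proof}
Since $\bE e^{\lambda\bar A_t}\le(\bE e^{\lambda\bar A_t/\eta})^\eta$, we may take $\eta=1$. Choose $\delta$ with $2\lambda\int_0^\delta\bar k\le1/2$. For two independent \emph{unconditioned} diffusions, \eqref{eq:CS}, Khas'minskii's lemma and the Markov property give $\bE e^{2\lambda\bar A_s}\le2^{1+s/\delta}$ from any starting points.

On $[0,t/2]$ the law of the two bridges has density at most $\Lambda$ with respect to the unconditioned law. Hence $\bE e^{2\lambda\bar A_{t/2}}\le2^{1+t/2\delta}\Lambda$. By time reversal the same bound holds for $\bar A_t-\bar A_{t/2}$. The Cauchy--Schwarz inequality finishes the proof.
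\end{proof}

\subsection{The Fundamental Solution}

The next proposition constructs the analogue of the polymer partition function of \cite{AKQ14}. We obtain its positivity by viewing it as a Gaussian multiplicative chaos on path space, in the spirit of \cite{Sha16}.

\begin{proposition}\label{prop:Z}
There is a jointly measurable family $Z_{s,t}(x,y)\ge0$, for $0\le s<t$ and $x,y\in M$, with the following properties. The field $Z_{s,t}$ depends only on the noise in $[s,t]$, and has the law of $Z_t:=Z_{0,t-s}$ when $s=0$, and that of $Z_{t-s}:=Z_{0,t-s}$ in general. Moreover $\E Z_t(x,y)=P_t(x,y)$, and:
\begin{itemize}
\item[\rm(i)] for bridges as in Lemma \ref{lem:exp}, $\E[Z_t(x,y)Z_t(x',y')]=P_t(x,y)P_t(x',y')\,\bE e^{\beta^2A_t}$;
\item[\rm(ii)] for $r<s<t$, $Z_{r,t}(x,y)=\int Z_{r,s}(x,z)Z_{s,t}(z,y)\,dz$ almost surely;
\item[\rm(iii)] if $S(\lambda)=\bE e^{\lambda A_t}$ for two independent bridges from $x$ to $y$, then for $q\ge2$,
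\[
\frac1{S(2(q+1)\beta^2)}\le\frac{\|Z_t(x,y)\|_{-q}}{P_t(x,y)}\le\frac{\|Z_t(x,y)\|_{q}}{P_t(x,y)}\le S((q-1)\beta^2)^{1/2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We describe $Z_{0,t}$; other time intervals are obtained by shifting the noise. Let $B$ be the bridge from $x$ to $y$. Let $g_n(s_1,z_1,\dots,s_n,z_n)$ be $1/n!$ times the joint density of $(B_{s_1},\dots,B_{s_n})$, for distinct $s_i\in(0,t)$. If $g'_n$ is associated with a second bridge, then
\begin{equation}\label{eq:gn}
(n!)^2\langle g_n,g_n'\rangle=\bE A_t^n .
\end{equation}
The integrals converge absolutely by Lemma \ref{lem:exp}. Therefore
\[
F_\beta:=\sum_{n\ge0}\beta^nI_n(g_n),\qquad Z_t(x,y):=P_t(x,y)F_\beta
\]
are well defined in $L^2(\Omega)$ for every $\beta$, and (i) holds.

\emph{Step 1: positivity.} Let $(e_j)$ be an orthonormal basis of $\cH$ made of bounded functions of compact support, and put
\[
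a_j(B)=\int_0^t\!\!\int f(B_s,z)e_j(s,z)\,dz\,ds .
\]
The Cauchy--Schwarz inequality for $\bar f^{\otimes n}$, applied to $g_n$ and $|e_j|^{\otimes n}$, shows that $a_j$ is absolutely convergent almost surely and has all moments. By Fubini's theorem,
\begin{equation}\label{eq:coef}
\bE[a_{j_1}\cdots a_{j_n}]=n!\,\langle g_n,e_{j_1}\otimes\dots\otimes e_{j_n}\rangle .
\end{equation}
Define
\[
F^{(\ell)}=\bE\exp\Big(\sum_{j\le\ell}\big(\beta a_jW(e_j)-\tfrac12\beta^2a_j^2\big)\Big),\qquad A^{(\ell)}=\sum_{j\le\ell}a_j(B)a_j(B'),
\]
where $B'$ is an independent copy of $B$. By \eqref{eq:gn}, \eqref{eq:coef} and Bessel's inequality, $\bE(A^{(\ell)})^n\le\bE A_t^n$ for all $n$. Consequently
\[
\E(F^{(\ell)})^2=\bE e^{\beta^2A^{(\ell)}}\le2\bE\cosh(\beta^2A^{(\ell)})\le2\bE\cosh(\beta^2A_t)<\infty .
\]
By \eqref{eq:coef}, $F^{(\ell)}$ and $F_\beta$ have the same inner product with every Hermite polynomial in $W(e_1),\dots,W(e_\ell)$. So $F^{(\ell)}$ is the conditional expectation of $F_\beta$ given these variables, and $F^{(\ell)}\to F_\beta$ almost surely and in $L^2$. Taking $\liminf_\ell F^{(\ell)}$ provides a nonnegative, jointly measurable version.

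\emph{Step 2: the flow property.} Choose the basis so that each $e_j$ is supported either before or after time $s$. Then (ii) holds exactly for the approximations, by the Markov property. For each $z$, the integrand converges in $L^1(\Omega)$ as $\ell\to\infty$, and it has constant mean $P_{s-r}(x,z)P_{t-s}(z,y)$. Dominated convergence gives (ii).

\emph{Step 3: moments.} For $0<\sigma\le1$, let $T_\sigma$ be the Ornstein--Uhlenbeck operator that multiplies the $n$th chaos by $\sigma^n$. Then $F_\beta=T_\sigma F_{\beta/\sigma}$. Nelson's inequality \cite{Nel73} states that $\|T_\sigma F\|_q\le\|F\|_2$ when $\sigma^2=1/(q-1)$. This gives the upper bound in (iii).

Borell's inequality \cite{Bor82} states that $\|T_\sigma F\|_{b}\ge\|F\|_a$ when $F\ge0$, $b<a<1$ and $\sigma^2\le(1-a)/(1-b)$. Take $a=1/2$, $b=-q$ and $\sigma^{-2}=2(q+1)$. If $\E F=1$, H\"older's inequality gives $1\le\|F\|_{1/2}^{1/3}\|F\|_2^{2/3}$. Hence $\|F_\beta\|_{-q}\ge\|F_{\beta/\sigma}\|_2^{-2}$, which is the lower bound.
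\end{proof}

\subsection{Well-Posedness}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Define
\begin{equation}\label{eq:u}
u(t,x)=\int_MZ_t(y,x)\,\mu(dy).
\end{equation}
Lemma \ref{lem:exp}, Proposition \ref{prop:Z}(iii) and Minkowski's inequality give \eqref{eq:wp}. For nonzero $\mu\ge0$, the reverse Minkowski inequality gives $\|u(t,x)\|_{-q}>0$ for all $q\geq2$. This proves the last assertion of the theorem.

\emph{Integrability.} Since $Z\ge0$, Proposition \ref{prop:Z}(i) and the Markov property bound the left side of \eqref{eq:int} by
\[
\iint|\mu|(dy)|\mu|(dy')\,P_t(y,x)P_t(y',x)\;\bE\int_0^t\bar f(B_s,B_s')e^{\beta^2\bar A_s}ds .
\]
Here $B,B'$ are bridges from $y,y'$ to $x$. The inner integral is at most $\beta^{-2}e^{\beta^2\bar A_t}$, so the whole expression is finite by Lemma \ref{lem:exp} and admissibility.

\emph{The equation and uniqueness.} Let $v$ be any adapted measurable field that satisfies \eqref{eq:int} and has $v(s,z)\in L^2(\Omega)$ for all $(s,z)$. Fix $(t,x)$. Choose deterministic relatively compact Borel sets $S_\ell\uparrow(0,t)\times M$, on each of which $P_{t-s}(x,z)\|v(s,z)\|_2$ is bounded.

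By \eqref{eq:int}, the stochastic integral of $P_{t-s}(x,z)v(s,z)$ over $S_\ell$ converges in $L^2$ to the full integral. On $S_\ell$ the chaos expansion of $v$ may be integrated term by term. Thus
\begin{equation}\label{eq:rec}
\Pi_{n+1}\int_0^t\!\!\int P_{t-s}(x,z)v(s,z)W(ds,dz)=\lim_{\ell\to\infty}\int_{S_\ell}P_{t-s}(x,z)\,\Pi_nv(s,z)\,W(ds,dz).
\end{equation}
Every solution is square integrable and has mean $J_\mu$. Applying \eqref{eq:rec} to the difference of two solutions, we see by induction that all its chaos components vanish. This proves uniqueness.

For the field \eqref{eq:u}, $\Pi_nu(t,x)$ is the iterated integral, over $s_1<\dots<s_n<t$, of
\[
\beta^nJ_\mu(s_1,z_1)P_{s_2-s_1}(z_1,z_2)\cdots P_{t-s_n}(z_n,x).
\]
The norms of these kernels converge absolutely, by \eqref{eq:gn} for $\bar f$ and Lemma \ref{lem:exp}. By dominated convergence, the right side of \eqref{eq:rec} for $v=u$ equals $\beta^{-1}\Pi_{n+1}u(t,x)$. Hence $u$ satisfies \eqref{eq:mild}.

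\emph{Continuity.} Let $\mu$ be finite. By \eqref{eq:wp}, $\sup_x\|u(t,x)\|_p$ is locally bounded in $t>0$. For $0<t_0<t$, the flow property gives
\[
\E[u(t,x)\mid\mathcal F_{t_0}]=\int u(t_0,z)P_{t-t_0}(z,x)\,dz .
\]
This is $L^2$-continuous in $(t,x)$, by Scheff\'e's lemma. By \eqref{eq:mild}, its squared $L^2$-distance from $u(t,x)$ is at most $C\int_0^{t-t_0}\bar k$, with $C$ locally bounded in time. Letting $t_0$ approach the time under consideration proves $L^2$-continuity. Interpolation with a higher moment gives $L^p$-continuity.
\end{proof}

\begin{remark}
For $\bm G_{\alpha,\rho}$ and $f_\alpha$, condition \eqref{D} is also necessary. Suppose $\alpha\le(d-2)/2$ and $\mu\geq0$ is nonzero. Since $J_\mu$ is bounded below near $(t,x)$ and $\int_0^1s^{\alpha-d/2}ds=\infty$, the variance of the right side of \eqref{eq:rec} with $n=0$ tends to infinity. So no solution exists.
\end{remark}

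\section{Proof of Theorem \ref{thm:geom}}\label{sec:geom}

In this section $M$ satisfies (R). Let $\omega(t)$ be the supremum of $\bE\bar A_{t'}$ over all $t'\le t$ and all pairs of independent bridges of duration $t'$ with a \emph{common terminal point}. The starting points are arbitrary.

\begin{lemma}\label{lem:red}
If \eqref{D} holds and $\omega(t)\to0$ as $t\downarrow0$, then \eqref{eq:two} holds.
\end{lemma}

\begin{proof}
Let $q=\max(|p|,2)$, and choose $t_0$ with $2(q+1)\beta^2\omega(t_0)\le1/2$. After any time, the two bridges continue as bridges to the same point, so Khas'minskii's lemma applies to them. With Proposition \ref{prop:Z}(iii), it gives
\[
\tfrac12P_t(x,y)\le\|Z_t(x,y)\|_{-q}\le\|Z_t(x,y)\|_q\le2P_t(x,y),\qquad t\le t_0 .
\]
The factors in the flow property are independent. The two Minkowski inequalities therefore extend these bounds to all $t$, with $2$ replaced by $2^{\lceil t/t_0\rceil}$. One more application of the same inequalities, to \eqref{eq:u}, gives \eqref{eq:two}.
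\end{proof}

\subsection{Derivative Estimates for the Heat Kernel}

Let $C_*$ be the constant in the upper bound of \eqref{eq:gauss} for $T=1$. For $0<t\le1$, set
\begin{equation}\label{eq:Y}
Y_t(x,y)=\log\frac{e\,C_*t^{-d/2}}{P_t(x,y)}\ \ge\ 1+\frac{\dist(x,y)^2}{3t}.
\end{equation}
A bridge from $x$ to $y$ is a Brownian motion with drift $\nabla\log P_{t-s}(\cdot,y)$. Put $V_s=|\nabla\log P_{t-s}(\cdot,y)|^2(B_s)$. By It\^o's formula and the heat equation,
\begin{equation}\label{eq:ito}
\log P_{t-s}(B_s,y)=\log P_t(x,y)+\cM_s+\frac12\int_0^sV_v\,dv,
\end{equation}
where $\cM$ is a local martingale with $\langle\cM\rangle_s=\int_0^sV_v\,dv$. For $s\leq t-\delta$ the left side is at most $\log(C_*\delta^{-d/2})$. Localizing and taking expectations, we obtain
\begin{equation}\label{eq:energy}
\frac12\,\bE\int_0^{t-\delta}V_s\,ds\le Y_t(x,y)+\frac d2\log\frac t\delta .
\end{equation}

The next lemma refines, for the heat kernel, the gradient estimate of Hamilton \cite{Ham93,Kot07}. It is essential for us that the coefficient of $Y_t$ is the Euclidean one and that the error is only $O(\sqrt{Y_t})$. Related energy arguments appear in \cite{HR03}.

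\begin{lemma}\label{lem:grad}
There is $C_1$ such that, for $0<t\le1$,
\[
t\,\partial_t\log P_t\le Y_t+C_1\sqrt{Y_t},\qquad\frac t2|\nabla\log P_t|^2\le Y_t+C_1\sqrt{Y_t}.
\]
In particular, $\sqrt{Y_t(\cdot,y)}$ is Lipschitz with constant $C/\sqrt t$.
\end{lemma}

\begin{proof}
Write $Y=Y_t(x,y)$. For $0<s<t$, the semigroup property and integration by parts give
\[
\partial_tP_t(x,y)=-\frac12\int\nabla_zP_s(x,z)\cdot\nabla_zP_{t-s}(z,y)\,dz .
\]
Dividing by $P_t(x,y)$, we get
\[
\partial_t\log P_t(x,y)\le\tfrac14\bE\big[|\nabla\log P_s(x,\cdot)|^2(B_s)+V_s\big].
\]
Integrate over $s\in[\delta,t-\delta]$, and apply \eqref{eq:energy} to the bridge and to its reversal. This yields
\[
(t-2\delta)\,\partial_t\log P_t(x,y)\le Y+\frac d2\log\frac t\delta .
\]
With $\delta=t/(4Y)$ we find $t\,\partial_t\log P_t\le(1+1/Y)(Y+\frac d2\log4Y)\le Y+C\sqrt Y$.

Now use \eqref{eq:LY} at the given point, with $\lambda=1+Y^{-1/2}\le2$:
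\[
t|\nabla\log P_t|^2\le2\lambda(Y+C\sqrt Y)+4d+4dKt\sqrt Y\le2Y+C\sqrt Y .
\]
The last assertion follows from $|\nabla\sqrt{Y_t}|=|\nabla\log P_t|/(2\sqrt{Y_t})$.
\end{proof}

\subsection{Compact Manifolds and Nonnegative Ricci Curvature}

\begin{lemma}\label{lem:dom}
Suppose $M$ is compact or has $\Ric\ge0$. There is $c_0$ such that, for every bridge of duration $t\le1$ and every $s\in(0,t)$,
\[
q_s(z)\le e^{c_0/2}\int P_\tau(z,w)\,q_s(w)\,dw,\qquad\tau=\frac{s(t-s)}t .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:lap}
-\Delta\log P_t=|\nabla\log P_t|^2-2\partial_t\log P_t\le c_0/t,\qquad 0<t\le1 .
\end{equation}
If $K=0$, let $\lambda\downarrow1$ in \eqref{eq:LY}. For compact $M$ the estimate is known \cite{Ham93,Zha21,SWZ23}, and it can be recovered as follows. Take $\lambda=1+t$ in \eqref{eq:LY}. By Lemma \ref{lem:grad}, the left side of \eqref{eq:lap} is at most $2t\,\partial_t\log P_t+C/t\le CY_t+C/t$. Finally $Y_t\le C/t$, by \eqref{eq:gauss} and the finiteness of the diameter.

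Adding \eqref{eq:lap} at the times $s$ and $t-s$ gives $\Delta\log q_s\ge-c_0/\tau$. Hence $\Delta q_s\ge-(c_0/\tau)q_s$. If $X$ is a Brownian motion started at $z$, then $e^{c_0v/2\tau}q_s(X_v)$, $0\le v\le\tau$, is a bounded local submartingale. Comparing its expectations at $v=0$ and $v=\tau$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}(a)]
Lemma \ref{lem:dom} and \eqref{eq:CS} give $\bE\bar f(B_s,B_s')\le e^{c_0}\bar k(\tau)$ for any two independent bridges of duration $t\le1$. Since $\tau\ge\frac12\min(s,t-s)$ and $\bar k$ is nonincreasing,
\[
\omega(t)\le4e^{c_0}\int_0^{t/4}\bar k(s)\,ds\longrightarrow0\qquad\text{as }t\downarrow0.
\]
Lemma \ref{lem:red} now applies.
\end{proof}

\subsection{Collisions under a Ricci Lower Bound}

The goal of this subsection is the following estimate, in which the three points may be arbitrarily far apart.

\begin{proposition}\label{prop:coll}
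Let $B,B'$ be independent bridges of duration $t\le1$, from $x$ to $y$ and from $x'$ to $y$. For all $\epsilon>0$,
\[
\bE\int_0^t\1\{\dist(B_s,B_s')\le\epsilon\}\,ds\le C\epsilon\sqrt t .
\]
\end{proposition}

We first study a single bridge from $x$ to $y$ on the time interval $[0,t/2]$. Write
\[
R=Y_t(x,y)\geq1,\qquad r=t-s\in[t/2,t],\qquad\mathsf Y_s=Y_r(B_s,y),\qquad\xi_s=\frac tr\,\mathsf Y_s .
\]
Since $\bE[1/P_r(B_s,y)]=1/P_t(x,y)$, we have
\begin{equation}\label{eq:expY}
\bE e^{\mathsf Y_s}\le2^{d/2}e^R,\qquad\text{and hence}\qquad\bE\mathsf Y_s\le CR .
\end{equation}

\begin{lemma}\label{lem:xi}
On $[0,t/2]$, the process $\xi-R$ is the sum of a martingale and a process of finite variation, both continuous and starting from $0$. The martingale has second moment at most $CR$, and its quadratic variation grows at rate at least $V_s$. The other part has expected total variation at most $C\sqrt R$. Moreover, the events
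\[
G_s=\{\mathsf Y_s\le2R,\ V_s\ge R/2t\}
\]
satisfy $\int_0^{t/2}\bP(G_s^c)\,ds\le Ct/\sqrt R$.
\end{lemma}

\begin{proof}
Set $D_s=\mathsf Y_s+C_1\sqrt{\mathsf Y_s}-\frac r2V_s$. This is nonnegative by Lemma \ref{lem:grad}. From \eqref{eq:Y} and \eqref{eq:ito},
\begin{equation}\label{eq:xi}
\xi_s=R-\int_0^s\frac t{t-v}\,d\cM_v+\int_0^s\frac t{(t-v)^2}\Big(D_v+\frac d2-C_1\sqrt{\mathsf Y_v}\Big)dv .
\end{equation}
The assertions about the martingale follow from \eqref{eq:energy}. By \eqref{eq:expY}, the terms $d/2$ and $C_1\sqrt{\mathsf Y_v}$ contribute at most $C\sqrt R$ to the expected total variation.

It remains to control $D$. Taking expectations in \eqref{eq:xi} gives
\begin{equation}\label{eq:mid}
2\,\bE Y_{t/2}(B_{t/2},y)\ge R-C\sqrt R+\frac1t\,\bE\int_0^{t/2}D_s\,ds .
\end{equation}
The same inequality for the reversed bridge, with the nonnegative last term dropped, is
\begin{equation}\label{eq:mid2}
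2\,\bE Y_{t/2}(x,B_{t/2})\ge R-C\sqrt R .
\end{equation}
We now bound the sum of these two expectations from above. By the definition of $Y$,
\[
Y_{t/2}(x,z)+Y_{t/2}(z,y)=R+\log(2^deC_*)-\log\big(t^{d/2}q_{t/2}(z)\big).
\]
Let $w(z)=t^{-d/2}\exp(-L\dist(x,z)/\sqrt t)$. By the volume bound, we can fix $L$ so large that $\int w\,dm\le C$ for all $x$ and all $t\leq1$. Jensen's inequality gives $\bE\log(w/q_{t/2})(B_{t/2})\le C$. Therefore
\[
-\bE\log\big(t^{d/2}q_{t/2}(B_{t/2})\big)\le C+\frac{L}{\sqrt t}\,\bE\,\dist(x,B_{t/2})\le C\sqrt R,
\]
where the last step uses \eqref{eq:Y}, and \eqref{eq:expY} for the reversed bridge. Thus
\[
\bE Y_{t/2}(x,B_{t/2})+\bE Y_{t/2}(B_{t/2},y)\le R+C\sqrt R .
\]
Comparing this with the sum of \eqref{eq:mid} and \eqref{eq:mid2}, we conclude that
\begin{equation}\label{eq:Dint}
\bE\int_0^{t/2}D_s\,ds\le Ct\sqrt R .
\end{equation}
This proves the bound on the total variation. In particular $\bE|\xi_s-R|\le C\sqrt R$.

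Finally, suppose that $|\xi_s-R|\le R/2$ and $D_s\le R/8$. Then $\mathsf Y_s\le2R$, and
\[
V_s\ge\frac{2(\mathsf Y_s-D_s)}r\ge\frac{2\xi_s-4D_s}t\ge\frac R{2t}.
\]
So $G_s$ holds. The last assertion follows from Markov's inequality and \eqref{eq:Dint}.
\end{proof}

On the exceptional events a crude estimate will be enough.

\begin{lemma}\label{lem:crude}
For $0<s\le t/2$, $z\in M$ and $0<\epsilon\le1$,
\[
\bP\big(\dist(B_s,z)\le\epsilon\big)\le C\epsilon\Big(\frac1{\sqrt s}+\sqrt{\frac Rt}\Big).
\]
\end{lemma}

\begin{proof}
Let $0<\sigma\le s$. Given $B_{s-\sigma}=w$, the density of $B_s$ at a point $z$ is
\[
P_\sigma(w,z)\,\frac{P_r(z,y)}{P_{r+\sigma}(w,y)}.
\]
By \eqref{eq:LY} with $\lambda=2$ we have $\partial_v\log P_v\ge-C/v$ for $v\leq1$. Since $r+\sigma\le2r$, it follows that $P_r(z,y)\le CP_{r+\sigma}(z,y)$.

Write $Y(\cdot)=Y_{r+\sigma}(\cdot,y)$. The Lipschitz bound of Lemma \ref{lem:grad} gives
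\[
\log\frac{P_{r+\sigma}(z,y)}{P_{r+\sigma}(w,y)}=Y(w)-Y(z)\le C\sqrt{\frac{Y(w)}t}\,\dist(w,z)\le\frac{\dist(w,z)^2}{3\sigma}+\frac{C_2\sigma}tY(w).
\]
Together with \eqref{eq:gauss}, this yields $q_s(z)\le C\sigma^{-d/2}\,\bE\exp(C_2\sigma\mathsf Y_{s-\sigma}/t)$.

Choose $\sigma=\min(s,t/(C_2R))$. The expectation is then at most $(\bE e^{\mathsf Y_{s-\sigma}})^{1/R}\le C$, by \eqref{eq:expY}. Hence the probability in the lemma is at most $\min\{1,C(\epsilon/\sqrt\sigma)^d\}\le C\epsilon/\sqrt\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coll}]
It suffices to prove the bound for the integral over $[0,t/2]$. Indeed, the Markov property then bounds the contribution of $[t-2^{-j}t,\,t-2^{-j-1}t]$ by $C\epsilon\sqrt{2^{-j}t}$, and we can sum over $j\geq0$. We may also assume $\epsilon\le\sqrt t$. Let primes denote the quantities attached to $B'$. By symmetry we may assume $R'\le R$.

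\emph{Step 1: the events $G_s$.} Suppose that $G_s$ holds and $\dist(B_s,B'_s)\le\epsilon$. Both $\mathsf Y_s$ and $\mathsf Y'_s$ are values of the same function $Y_r(\cdot,y)$, whose square root is $C/\sqrt t$-Lipschitz. Since $\mathsf Y_s\le2R$, the difference $\zeta_s=\xi_s-\xi_s'$ satisfies
\[
|\zeta_s|\le h:=C\epsilon\sqrt{R/t}.
\]
Apply the It\^o--Tanaka formula to $\zeta$ and the even convex function $\varphi$ with $\varphi''=\1_{[-h,h]}$, for which $|\varphi'|\le h$. Lemma \ref{lem:xi}, applied to both bridges, gives
\[
\frac12\,\bE\int_0^{t/2}\1\{|\zeta_s|\le h\}\,d\langle\zeta\rangle_s\le h\,\bE|\zeta_{t/2}-\zeta_0|+Ch\sqrt R\le Ch\sqrt R .
\]
By independence $\langle\zeta\rangle=\langle\xi\rangle+\langle\xi'\rangle$, and on $G_s$ this grows at rate at least $R/2t$. Hence
\[
\bE\int_0^{t/2}\1_{G_s}\1\{\dist(B_s,B_s')\le\epsilon\}\,ds\le\frac{Ct}R\,h\sqrt R\le C\epsilon\sqrt t .
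\]

\emph{Step 2: their complements.} The event $G_s$ depends only on $B$. We condition on $B$ and apply Lemma \ref{lem:crude} to $B'$. Using $R'\le R$ and then Lemma \ref{lem:xi}, we get
\[
\bE\int_0^{t/2}\1_{G_s^c}\1\{\dist(B_s,B_s')\le\epsilon\}\,ds\le C\epsilon\int_0^{t/2}\frac{ds}{\sqrt s}+C\epsilon\sqrt{\frac Rt}\int_0^{t/2}\bP(G_s^c)\,ds\le C\epsilon\sqrt t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}(b)]
If a measure $\nu$ on $[0,\infty)$ satisfies $\nu([0,\epsilon])\le a\min(\epsilon,1)$ for all $\epsilon$, then $\int\Phi\,d\nu\le a\int_0^1\Phi$, because $\Phi$ is nonnegative and nonincreasing.

By \eqref{eq:gauss} and the volume bound, a Brownian motion at time $s\le1$ lies in a given ball of radius $\epsilon$ with probability at most $C\min(\epsilon,1)/\sqrt s$. So $k(s)\le Cs^{-1/2}\int_0^1\Phi$, and \eqref{D} holds. In the same way, Proposition \ref{prop:coll} gives
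\[
\omega(t)\le C\sqrt t\int_0^1\Phi(v)\,dv+2c_ft,\qquad t\leq1.
\]
We conclude by Lemma \ref{lem:red}.
\end{proof}

\subsection{Hyperbolic Space}

\begin{proof}[Proof of \eqref{eq:hyp}]
Fix $t>0$; the constants in this proof may depend on $t$. By \cite{DM88}, for $s\in[t/3,t]$ and $\varrho=\dist(z,w)$,
\begin{equation}\label{eq:DM}
P_s(z,w)\asymp(1+\varrho)^{(d-1)/2}\exp\Big(-\frac{\varrho^2}{2s}-\frac{(d-1)\varrho}2\Big).
\end{equation}
We use Fermi coordinates along the geodesic from $x$ to $y$. Let $b$ be the distance from $z$ to this geodesic, and let $a$ be the arclength from $x$ to the foot point of $z$. Then
\[
\cosh\dist(x,z)=\cosh a\cosh b,\qquad\cosh\dist(z,y)=\cosh(r-a)\cosh b,
\]
and the volume element is $\cosh b\,\sinh^{d-2}b\,da\,db$ times the measure on $\mathbb S^{d-2}$.

For $s\in[t/3,2t/3]$ and large $r$, consider the tube
\[
\mathcal T_s=\{|a-sr/t|\le1,\ b\le r^{-1/2}\}.
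\]
On it, $\dist(x,z)=a+O(1/r)$ and $\dist(z,y)=r-a+O(1/r)$. Also,
\[
\frac{a^2}{2s}+\frac{(r-a)^2}{2(t-s)}-\frac{r^2}{2t}=\frac{t\,(a-sr/t)^2}{2s(t-s)}=O(1).
\]
Hence \eqref{eq:DM} gives $q_s\ge cr^{(d-1)/2}$ on $\mathcal T_s$.

The cross-sections of $\mathcal T_s$ have volume comparable to $r^{-(d-1)/2}$. Two points of $\mathcal T_s$ are at distance at most $|a-a'|+2r^{-1/2}$. For two independent bridges between $x$ and $y$, we obtain
\[
\bE f(B_s,B_s')\ge c\iint_{[-1,1]^2}\Phi\big(|a-a'|+2r^{-1/2}\big)\,da\,da'\ge c\int_{2/\sqrt r}^1\Phi(v)\,dv .
\]
Integrate over $s\in[t/3,2t/3]$ and recall that $f\geq0$. Proposition \ref{prop:Z}(i) and Jensen's inequality give $\|Z_t(y,x)\|_2^2\ge P_t(x,y)^2\exp(\beta^2\bE A_t)$, and \eqref{eq:hyp} follows.
\end{proof}

\section{Exact Moment Growth and Intermittency}\label{sec:exact}

In this section $M$ is compact and connected, \eqref{D} holds, and $\mu$ is a nonzero finite nonnegative measure. Let $N_t^\mu=\int u(t,x)\,dx$ be the total mass of the solution started from $\mu$. Thus $N^m_t=\iint Z_t(x,y)\,dx\,dy$.

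\subsection{Two-Sided Bounds for All Real Moments}

The argument is a moment comparison of the kind used for positive moments in \cite{BCL23,BCCK26}. Here compactness and the negative moment bounds give an inequality in both directions.

\begin{proof}[Proof of \eqref{eq:exact}]
The case $p=0$ is trivial, with $\gamma(0)=0$. Fix $p\ne0$ and let $q=\max(|p|,2)$.

Suppose that $(X_w)$ are positive random variables with $\|X_w\|_{q}\asymp\|X_w\|_{-q}\asymp1$ uniformly in $w$. Let $\nu$ be a random measure independent of them, with total mass $|\nu|$. Conditionally on $\nu$, the two Minkowski inequalities place the $p$-norm of $\int X_w\,\nu(dw)$ between $c|\nu|$ and $C|\nu|$. Hence
\begin{equation}\label{eq:mix}
\Big\|\int X_w\,\nu(dw)\Big\|_p\asymp\big\||\nu|\big\|_p .
\end{equation}
Since $P_1\asymp1$, Theorem \ref{thm:geom}(a) shows that this hypothesis is satisfied by $Z_{s,s+1}(z,w)$ and by $u(1,z)/\mu(M)$. It is then also satisfied by products of independent variables of these forms.

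Set $b(t)=\log\|N^m_{t-1}\|_p$ for $t\ge2$. This function is locally bounded, by \eqref{eq:two}. For $s,t\geq2$, the flow property gives
\[
N^m_{s+t-1}=\iint\Big(\int Z_{0,s-1}(x,z)\,dx\Big)Z_{s-1,s}(z,w)\Big(\int Z_{s,s+t-1}(w,y)\,dy\Big)dz\,dw .
\]
The three factors are independent, so \eqref{eq:mix} yields $|b(s+t)-b(s)-b(t)|\le C$. By Fekete's lemma, $\lambda=\lim_{t\to\infty}b(t)/t$ exists and is finite. Letting $n\to\infty$ in $|b(nt)-nb(t)|\le nC$ gives $|b(t)-\lambda t|\le C$. We define $\gamma(p)=p\lambda$.

For $t\ge3$, write
\[
u(t,x)=\iint u(1,z)\,Z_{1,t-1}(z,w)\,Z_{t-1,t}(w,x)\,dz\,dw .
\]
Applying \eqref{eq:mix} with $\nu=Z_{1,t-1}(z,w)\,dz\,dw$, we obtain
\[
\|u(t,x)\|_p\asymp\mu(M)e^{b(t-1)}\asymp\mu(M)e^{\lambda t}.
\]
Since $J_\mu(t,x)\asymp\mu(M)$ for $t\ge3$, this is \eqref{eq:exact}. For $t\le3$, \eqref{eq:exact} is contained in \eqref{eq:two}.
\end{proof}

Applying \eqref{eq:mix} to $N_t^\mu=\iint u(1,z)Z_{1,t}(z,w)\,dz\,dw$ gives in the same way
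\begin{equation}\label{eq:mass}
\E(N_t^\mu)^p\asymp\mu(M)^pe^{\gamma(p)t},\qquad t\ge2,\ p\in\R .
\end{equation}
H\"older's inequality shows that $\gamma$ is convex, and $\E u=J_\mu$ shows that $\gamma(1)=0$.

\subsection{Strict Convexity}

From now on, $f$ is not almost everywhere zero.

\begin{lemma}\label{lem:g2}
$\gamma(2)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:gn}, the second chaos of $N_t^m$ has variance $\frac12\beta^4m(M)^2\,\bE A_t^2$, where now $B,B'$ are independent stationary Brownian motions. Let $Q_s$ be the heat semigroup on $M^2$. By stationarity and symmetry,
\[
\E(N_t^m)^2\ge\beta^4\int_0^t(t-s)\,\|Q_{s/2}f\|_{L^2(M^2)}^2\,ds .
\]
Since $Q_sf\to f\neq0$ in $L^1$ as $s\downarrow0$, the right side tends to infinity with $t$. By \eqref{eq:mass}, this is possible only if $\gamma(2)>0$.
\end{proof}

The strict convexity below is analogous to that of the moment Lyapunov function of a product of random matrices; see \cite{GL16}. We give a direct proof that needs no spectral theory.

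\begin{proof}[End of the proof of Theorem \ref{thm:exact}]
Let $p_0<p_1$ and $p=(p_0+p_1)/2$. It suffices to show that $\gamma(p)<\bar\gamma:=(\gamma(p_0)+\gamma(p_1))/2$. For $i=0,1$, define
\[
\phi_i(\mu)=\liminf_{n\to\infty,\ n\in\mathbb N}e^{-\gamma(p_i)n}\,\E(N_n^\mu)^{p_i}.
\]
The function $\phi_i$ is homogeneous of degree $p_i$, and $\phi_i(\mu)\asymp\mu(M)^{p_i}$ by \eqref{eq:mass}. For an integer $T\geq2$, let $u_T$ be the random measure $u(T,x)\,dx$, and put $U_i=\phi_i(u_T)$. The flow property and Fatou's lemma give
\begin{equation}\label{eq:super}
\E U_i\le e^{\gamma(p_i)T}\phi_i(\mu).
\end{equation}
We claim that there are $T$ and $\kappa<1$, independent of $\mu$, such that
\begin{equation}\label{eq:strict}
\E\sqrt{U_0U_1}\le\kappa\sqrt{\E U_0\,\E U_1}.
\end{equation}
By homogeneity we may take $\mu(M)=1$. Write $N=N_T^\mu$ and $\Xi=\sqrt{U_1/U_0}$. Then $\Xi\asymp N^{(p_1-p_0)/2}$, with constants that do not depend on $T$. So we can fix $\Xi_*$ and $L$, independent of $T$ and $\mu$, such that
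\[
\Xi\le\Xi_*\ \text{ on }E_0:=\{N\le2\},\qquad\Xi\ge4\Xi_*\ \text{ on }E_1:=\{N\ge L\}.
\]
By Lemma \ref{lem:g2} and \eqref{eq:mass}, we can now fix $T$ with $\E N^2\ge2L^2$ for all $\mu$. Since $\E N=1$, we have $\P(E_0)\ge1/2$. The Paley--Zygmund inequality and \eqref{eq:mass} give $\P(E_1)\ge(\E N^2)^2/(4\E N^4)\ge c$.

Let $\mathbb Q$ be the probability measure with density $U_0/\E U_0$. By the Cauchy--Schwarz inequality and \eqref{eq:mass},
\[
\mathbb Q(E_j)\ge\frac{\P(E_j)^2}{\E U_0\,\E U_0^{-1}}\ge c,\qquad j=0,1 .
\]
Put $\hat\Xi=\Xi/(\E_{\mathbb Q}\Xi^2)^{1/2}$. Whatever the value of the normalizing constant, either $\hat\Xi\le1/2$ on $E_0$ or $\hat\Xi\ge2$ on $E_1$. Therefore
\[
\frac{\E\sqrt{U_0U_1}}{\sqrt{\E U_0\,\E U_1}}=\E_{\mathbb Q}\hat\Xi=1-\frac12\,\E_{\mathbb Q}(1-\hat\Xi)^2\le1-\frac c8 .
\]
This proves \eqref{eq:strict}.

Let $\psi=\sqrt{\phi_0\phi_1}$, so that $\psi(\mu)\asymp\mu(M)^p$. By \eqref{eq:super} and \eqref{eq:strict}, we have $\E\psi(u_T)\le\kappa e^{\bar\gamma T}\psi(\mu)$ for every $\mu$. Iterating with the flow property gives
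\[
\E(N_{nT}^\mu)^p\le C\kappa^ne^{\bar\gamma nT}\mu(M)^p .
\]
Hence $\gamma(p)\le\bar\gamma+T^{-1}\log\kappa<\bar\gamma$.
\end{proof}

\begin{remark}
By Proposition \ref{prop:Z}(i), adding a constant $a\geq0$ to $f$ adds $\beta^2a$ to $\gamma(2)$. Applying Lemma \ref{lem:g2} to $\bm G_{\alpha,0}$, we find that $\gamma(2)>\beta^2\rho/m(M)$ for $f=\bm G_{\alpha,\rho}$ and every $\rho\ge0$. Thus the lower bound $\beta^2\rho/m(M)$ of \cite{CO25,CNO26} is never attained.
\end{remark}

\end{document}
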